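\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,graphicx,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\parr}{\mathbin{\rotatebox[origin=c]{180}{$\&$}}}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Z}{\mathbb{Z}}

\title{\textbf{Canonical proof nets for MALL:\\ The price of the last commutation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}\small
This paper determines the cost of making proof nets for
multiplicative-additive linear logic (MALL) \emph{canonical}, so that they
identify proofs exactly modulo all rule commutations.

We give two canonical representations. \emph{Matrix nets} have p-time
(polynomial time) translation from proofs. \emph{Certified nets} have p-time
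correctness and sequentialization, and a proof of size $N$ translates in time
$N^{O(\log N)}$. The previous bound for canonical nets was exponential.

Two lower bounds apply to every notion of net which is invariant under rule
commutation. (1)~With p-time sequentialization, translation time
$N^{O(\log N)}$ is optimal, unless circuit satisfiability has non-uniform
subexponential algorithms. (2)~Translation and correctness cannot both be
p-time, under hardness hypotheses on certifying circuit unsatisfiability and on
learning with errors.
\end{quotation}

\section{Introduction}

Girard's proof nets for unit-free multiplicative linear logic \cite{Gir87} are
quick to build, quick to check, and blind to the order of commuting rules.
Extensions to the additives have each given up one of these virtues. After box
nets \cite{Gir87} and monomial nets \cite{Gir96}, two compromises emerged:
\begin{itemize}
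\item \emph{Slice nets} \cite{HG05} identify two proofs iff they differ by rule
commutations \cite{GH16}, and have p-time correctness \cite{Hug08}. However, a
slice net can be exponentially larger than the proof it represents.
\item \emph{Conflict nets} \cite{Hug08} have p-time translation, correctness
and sequentialization. In the later form due to Hughes and Heijltjes
\cite{HH16} they are invariant under all \emph{local} commutations. They are
not invariant under the commutation of $\otimes$ with $\with$, which duplicates
a subproof.
\end{itemize}
Hughes \cite{Hug08} suggested that p-time translation forces the loss of this
last commutation, and \cite{HH16} argued that efficient, fully canonical nets
are unlikely. The obvious route to an impossibility theorem, hardness of proof
equivalence, is closed: Bagnol \cite{Bag17} showed that equivalence is
decidable in logarithmic space.

We prove the following, where $N$ is the size of a proof.
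\begin{itemize}
\item[(1)] There is a canonical p-time translation
(Theorem~\ref{thm-matrix}).
\item[(2)] There are canonical nets with p-time correctness, p-time
sequentialization, and a surjective translation in time $N^{O(\log N)}$
(Theorem~\ref{thm-cert}).
\item[(3)] No nets invariant under rule commutation have both p-time
translation and p-time correctness (Theorem~\ref{thm-nocheck}).
\item[(4)] No nets invariant under rule commutation have both p-time
sequentialization and translation in time $N^{o(\log N)}$
(Theorem~\ref{thm-noseq}). So (2) is optimal up to the constant in the
exponent.
\end{itemize}
Results (1) and (2) are unconditional. Results (3) and (4) rest on the
hypotheses of Section~\ref{sec-hyp}. Proving either outright would prove
$\mathsf{P}\neq\mathsf{NP}$: if $\mathsf{P}=\mathsf{NP}$, the least proof
equivalent to a given one (by length, then lexicographically) can be computed
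in p-time and used as its net.

Thus, under these hypotheses, of p-time translation, p-time correctness and
canonicity, one can have any two but not all three. See Table~\ref{table}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
 & & P-time & P-time & Commutations\\
Proof net & Translation & correctness & sequentialization & respected\\\hline
Slice \cite{HG05} & exponential & yes & yes & all\\
Conflict \cite{HH16} & p-time & yes & yes & local\\
Matrix & p-time & no$^*$ & no$^*$ & all\\
Certified & $N^{O(\log N)}$ & yes & yes & all\\\hline
\end{tabular}
\caption{\label{table}Four trade-offs. Starred entries are conditional, and
hold for every invariant p-time translation.}
\end{table}

\paragraph*{Related work.}
The closest precursor of matrix nets is Bagnol's weighting of links by decision
trees \cite{Bag17}, which is compact but not canonical. We replace the trees by
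reduced weighted automata \cite{Sch61}; that decision trees have small weighted
automata is known from learning theory \cite{BBBKV00}. Our erasure adapts that
of \cite{Hug08}, and is steered by the halving search of \cite{EH89,BP96}. The
general distinction between deciding an equivalence, computing an invariant and
computing a representative is studied in \cite{BG84}.

Both lower bounds use a new embedding of tree-like resolution into single
equivalence classes of MALL proofs. Its deadlock mechanism is in the spirit of
Berry's Gustave function (see \cite{HG05}). For (4) we combine it with a
construction of de Rezende \cite{dR21}, which descends from \cite{AM20}, and
with the tournament argument for selective sets \cite{Ko83,HNOS96}. For (3) we
encode the inner-product calculation behind Regev's cryptosystem \cite{Reg09}
in tables indexed by blocks of coordinates. Vardi \cite{Var26} uses similar
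tables for hardness of learning, and \cite{ACG24} applies learning with errors
to proof search in much stronger systems.

\section{Preliminaries}

\subsection{MALL}

MALL is taken without cut, units or mix. Formulas are built from literals
$P,\dual P,\ldots$ by $\otimes,\parr,\with,\oplus$, and the rules are
\[
\frac{}{P,\dual P}\qquad
\frac{\Sigma,A_0,A_1}{\Sigma,A_0\parr A_1}\qquad
\frac{\Sigma,A_i}{\Sigma,A_0\oplus A_1}\qquad
\frac{\Sigma_0,A_0\quad \Sigma_1,A_1}{\Sigma_0,\Sigma_1,A_0\otimes A_1}\qquad
\frac{\Sigma,A_0\quad \Sigma,A_1}{\Sigma,A_0\with A_1}
\]
We view a sequent $\Gamma$ as a forest, and each sequent in a proof of $\Gamma$
as a set of subtrees of $\Gamma$, so exchange is implicit. An \defn{$r$-rule}
is a rule introducing the vertex $r$. The \defn{size} of an object is the
length of its encoding. Logarithms are binary.

\subsection{Slices and weights}

A \defn{link} is a pair of leaves with dual labels. It \defn{touches} any
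subformula containing one of its leaves. An \defn{additive resolution} of
$\Gamma$ results from deleting one argument of each $\with$ and $\oplus$. A
\defn{valuation} $\sigma$ assigns $0$ or $1$ to each $\with$-vertex; we also
call these vertices the \defn{variables} of $\Gamma$.

Given a proof $\Pi$ and a valuation $\sigma$, walk up from the conclusion,
entering premise $\sigma(r)$ of a $\with$-rule on $r$ and all premises of other
rules. The axioms \defn{reached} form a set of links, the \defn{slice}
$\Pi[\sigma]$. Induction on $\Pi$ gives:
\begin{itemize}
\item[(S1)] The axioms reached under $\sigma$ partition the leaves of an
additive resolution.
\item[(S2)] Each axiom is reached under some valuation.
\item[(S3)] The forest $\Gamma$, with an edge added for each axiom, is
connected.
\end{itemize}
The set of slices is the slice net of $\Pi$. It determines the function
$\sigma\mapsto\Pi[\sigma]$, because $\Pi[\sigma]$ is the only slice touching no
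argument of a $\with$ rejected by $\sigma$. The \defn{weight} of a link $\ell$
is the function $f_\ell$ on valuations which is $1$ if $\ell\in\Pi[\sigma]$ and
$0$ otherwise. The family $f=(f_\ell)$ is the \defn{weighting} of $\Pi$.

Two proofs of $\Gamma$ are \defn{equivalent} if they are related by a sequence
of rule commutations. By \cite[Theorem~1]{GH16} this holds iff they have the
same slice net, hence iff they have the same weighting.

\subsection{Translations}

A \defn{translation} $\tau$ is any function from proofs to strings, called
nets. It is \defn{invariant} if equivalent proofs have the same net, and
\defn{canonical} if the converse also holds. It has
\begin{itemize}
\item \defn{p-time correctness} if some p-time checker accepts
$(\Gamma,\tau(\Pi))$ for every proof $\Pi$ of $\Gamma$, and accepts no pair
$(\Gamma,\nu)$ with $\Gamma$ unprovable;
\item \defn{p-time sequentialization} if some p-time algorithm, given
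$(\Gamma,\tau(\Pi))$, returns a proof of $\Gamma$.
\end{itemize}
These requirements are deliberately weak, which strengthens the lower bounds.
Certified nets will meet the usual stronger ones: the checker accepts exactly
the image of $\tau$, and sequentialization returns a proof with the given net.

\subsection{Hypotheses}\label{sec-hyp}

Call a Boolean circuit with $n$ inputs \defn{small} if it has at most
$2^{\sqrt n}$ gates, of fan-in at most two.
\begin{itemize}
\item[(H1)] Satisfiability of small circuits cannot be decided with time and
advice $2^{o(n)}$.
\item[(H2)] Unsatisfiability of small circuits has no nondeterministic
algorithm running in time $2^{O(n^{5/6})}$.
\end{itemize}
Both concern general circuits. We make no exponential-time hypothesis about
CNFs, for which subexponential refutations have been announced \cite{US26}.

The third hypothesis is hardness of learning with errors \cite{Reg09}. Given
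$n$, let $q$ be the least prime $\ge n^2$, and let $M=2n\lceil\log q\rceil$. An
\defn{instance} is a pair $(A,y)\in\Z_q^{M\times n}\times\Z_q^M$.
\begin{itemize}
\item[(H3)] There are distributions of error vectors $e\in\Z^M$, with all
$|e_i|\le n^{2/3}$, such that for every $c$ and all large $n$, no circuit of
size $2^{cn^{5/6}}$ distinguishes $(A,Az+e)$, for uniform $A$ and $z$, from a
uniform instance with advantage $1/2$.
\end{itemize}
The usual Gaussian errors, of width $\Theta(\sqrt n)$, obey this bound with
overwhelming probability. Hence (H3) follows from the customary conjecture of
$2^{\Omega(n)}$ security against circuits.

\section{P-time canonical translation: Matrix nets}

\paragraph*{Informal definition.}
A matrix net is a set of links on a sequent, each carrying its weight written
as a product of matrices, one factor per $\with$. Always choosing the
lexicographically first basis makes the matrices independent of the proof.

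\paragraph*{Formalisation.}
Number the variables of $\Gamma$ as $1,\ldots,w$ from left to right. Let
$h:\bits^w\to\bits$ be non-zero. For $u\in\bits^i$ let $h_u$ be the function
$z\mapsto h(uz)$, regarded as a vector over $\mathbb{Q}$.

Let $B_0$ contain just the empty word. To obtain $B_i$, scan the words $ub$
with $u\in B_{i-1}$ and $b\in\bits$ in lexicographic order, keeping $ub$ iff
$h_{ub}$ is outside the span of the vectors kept earlier in this scan. Let
$M_i^b$ be the $B_{i-1}\times B_i$ matrix whose row $u$ lists the coordinates
of $h_{ub}$ in the basis $(h_v)_{v\in B_i}$.

Restriction is linear, so by induction $h_{\sigma_1\ldots\sigma_i}$ lies in the
span of this basis, with coordinates $M_1^{\sigma_1}\cdots M_i^{\sigma_i}$.
Since $h\ne0$, the set $B_w$ consists of a single word $u$, and $h_u=1$.
Therefore
\begin{equation}\label{eq-product}
h(\sigma)\;=\;M_1^{\sigma_1}\cdots M_w^{\sigma_w}.
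\end{equation}
Call the list of matrices $M_i^b$ the \defn{normal form} of $h$.

\begin{definition}
The \defn{matrix net} of a proof of\/ $\Gamma$ consists of\/ $\Gamma$ and the
links of non-zero weight, each labelled with the normal form of its weight.
\end{definition}

\begin{theorem}\label{thm-matrix}
Translation to matrix nets is canonical and p-time.
\end{theorem}
\begin{proof}
The net is defined from the weighting, and determines it by
\eqref{eq-product}. So translation is canonical.

Let $\Pi$ have $s$ axioms. The valuations reaching a given axiom form a
subcube, read off from the $\with$-rules below it. By (S1), a weight $h=f_\ell$
is the sum of the indicator functions of the subcubes of the axioms with link
$\ell$. For $u\in\bits^i$, the vector $h_u$ is the sum of the indicators of
some of the projections of these subcubes to the last $w-i$ coordinates. Hence
$|B_i|\le s$. Moreover each inner product $\langle h_u,h_v\rangle$ is a sum of
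at most $s^2$ sizes of intersections of subcubes, so is an integer computable
in p-time. Each independence test and each row of coordinates is obtained by
Gaussian elimination on a matrix of such inner products, of order at most
$s+1$. At most $2sw$ words are scanned per link.
\end{proof}

\section{Erasure for matrix nets}

To recover a proof we erase roots one at a time. Every order of erasure
succeeds, but a bad order can yield an exponentially large proof. We first show
that erasure never increases the least number of axioms needed, then use this
to search for a good order.

\subsection{Erasure}

Let $f$ be the weighting of a proof of $\Gamma$. Its \defn{graph} $G$ is
$\Gamma$ with an edge for each link of non-zero weight. For a sequent $\Delta$
of subtrees of $\Gamma$, define $f|\Delta$ by keeping the links inside $\Delta$
and setting all variables outside $\Delta$ to $0$.

Let $\Gamma=\Sigma,A_0\mathbin{\square}A_1$, and let $r$ be the displayed root.
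We define when $r$ is \defn{ready}, and its \defn{premises}.
\begin{itemize}
\item $\square=\parr$. Always ready. The premise is $f$ on $\Sigma,A_0,A_1$.
\item $\square=\oplus$. Ready if the links of $G$ touch just one $A_i$. The
premise is $f|(\Sigma,A_i)$.
\item $\square=\with$. Always ready. Premise $i$ results from setting $r$ to
$i$ and then restricting to $\Sigma,A_i$.
\item $\square=\otimes$. Ready if $G-r$ has exactly two components, on sequents
$\Delta_0\ni A_0$ and $\Delta_1\ni A_1$, and the weights of links in $\Delta_i$
depend only on variables in $\Delta_i$. The premises are $f|\Delta_0$ and
$f|\Delta_1$.
\end{itemize}

\begin{proposition}\label{prop-erase}
Let $\Pi$ be a proof with weighting $f$.
\begin{itemize}
\item[(a)] If\/ $\Pi$ ends with an $r$-rule, then $r$ is ready, and its
premises are the weightings of the immediate subproofs.
\item[(b)] Each premise of any ready root is the weighting of a proof with no
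more axioms than $\Pi$.
\item[(c)] If $r$ is ready, applying an $r$-rule to any proofs whose weightings
are its premises gives a proof with weighting $f$.
\end{itemize}
\end{proposition}
\begin{proof}
Part (a) follows from the definitions and (S1)--(S3). For (b), we construct
proofs $\Pi_i$ of the premise sequents, each with no more axioms than $\Pi$,
such that applying an $r$-rule to them gives a proof with weighting $f$. By
(a), their weightings are then the premises. Part (c) follows, since a
weighting is determined by the last rule and the weightings of the immediate
subproofs.

The sequents of $\Pi$ containing $r$ form a subtree at the bottom of $\Pi$,
bounded above by the $r$-rules. We modify this subtree.
\begin{itemize}
\item $\square=\parr$. Replace $A_0\parr A_1$ by $A_0,A_1$, and omit the
$r$-rules.
\item $\square=\oplus$. By (S1) and (S2), all $r$-rules choose the same $A_i$.
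Replace $A_0\oplus A_1$ by $A_i$, and omit them.
\item $\square=\with$. For $\Pi_i$, replace $A_0\with A_1$ by $A_i$, and keep
only premise $i$ of each $r$-rule. Then $\Pi_i[\sigma]=\Pi[\sigma]$ whenever
$\sigma(r)=i$.
\item $\square=\otimes$. Give the vertices of $\Delta_i$ colour $i$. The graph
of a subproof whose conclusion does not contain $r$ is a connected subgraph of
$G-r$, so has a single colour.

For each subproof whose conclusion contains $r$, we build a proof of $A_0$
together with the other formulas of colour $0$ in that conclusion. Recurse on
the last rule. For an $r$-rule, take the subproof containing $A_0$. For a rule
on a vertex of colour $0$, keep the rule and recurse into the premises
containing $r$. For a rule on a vertex of colour $1$, drop the rule and recurse
into the first premise containing $r$. If the rule is a tensor on $t\ne r$, its
premise without $r$ contains an argument of $t$, so lies entirely in the colour
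of $t$. Thus in each case we obtain a proof of the required sequent.

Let $\Pi_0$ be the resulting proof of $\Delta_0$. By the same recursion,
$\Pi_0[\sigma]$ is the colour-$0$ part of $\Pi[\sigma]$ whenever $\sigma$ is
$0$ on the variables of colour $1$. By readiness, this then holds for all
$\sigma$. Construct $\Pi_1$ symmetrically, so that
$\Pi[\sigma]=\Pi_0[\sigma]\cup\Pi_1[\sigma]$.
\end{itemize}
No $\Pi_i$ uses an axiom of $\Pi$ twice.
\end{proof}

\subsection{Sequentialization}

\begin{theorem}[Sequentialization]\label{thm-seq}
There is a deterministic algorithm which, given a matrix net $\nu$ on a sequent
of size $g$, finds a proof with net $\nu$ in time $g^{O(1+\log s)}$, where $s$
is the least number of axioms in such a proof.
\end{theorem}
\begin{proof}
Define procedures $S_k$ on weightings. $S_0$ always fails. For $k\ge1$,
$S_k(f)$ uses the first case which applies.
\begin{enumerate}
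\item If the sequent is $P,\dual P$, return the axiom.
\item If a $\parr$- or $\oplus$-root is ready, take the first, and run $S_k$ on
its premise.
\item Run $S_{k-1}$ on the premises of the ready roots, in a fixed order, until
one call succeeds. Fail if none does. Then run $S_k$ on the other premise of
that root.
\end{enumerate}
In cases 2 and 3, fail if the call to $S_k$ fails. Otherwise apply the rule for
the root to the proofs obtained. By Proposition~\ref{prop-erase}(b), every call
is on the weighting of a proof. By (c), any proof returned has weighting $f$.

\emph{Success.} We claim $S_k(f)$ succeeds if $f$ is the weighting of a proof
$\Pi$ with fewer than $2^k$ axioms. Induct on the size of the sequent, for all
$k$ at once. Case 2 follows from (b). In case 3, part (a) shows that $\Pi$ ends
with a binary rule on a ready root. One of its subproofs has fewer than
$2^{k-1}$ axioms, so some call to $S_{k-1}$ succeeds. Whichever succeeds first,
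the subsequent call to $S_k$ succeeds by (b).

\emph{Number of calls.} A run of $S_k$ is a chain of at most $g$ calls of index
$k$, each making at most $2g$ calls of index $k-1$. So the total number $c_k$
of calls satisfies $c_k\le g(1+2gc_{k-1})$, giving $c_k\le(3g^2)^k$.

\emph{Cost of a call.} Every weight which arises is a weight of $\nu$ with some
variables fixed. To fix variable $i$ to $b$, replace both of its matrices by
$M_i^b$. For two matrix products $h,h'$ we have
\[
\sum_\sigma h(\sigma)h'(\sigma)\;=\;\prod_{i=1}^w
\bigl(M_i^0\boxtimes {M'_i}^{0}+M_i^1\boxtimes {M'_i}^{1}\bigr),
\]
where $\boxtimes$ is the Kronecker product. Hence we can compute
$\sum_\sigma(h(\sigma)-h'(\sigma))^2$, and so test equality, in p-time. This
decides whether a weight is zero and whether it depends on a given variable.
Readiness is therefore p-time in the size of $\nu$, which is polynomial in $g$
and $s$ by the proof of Theorem~\ref{thm-matrix}.

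Now run $S_1,S_2,\ldots$ until one succeeds. This happens for some
$k\le1+\log s$.
\end{proof}

\subsection{P-time correctness: Certified nets}

The search above sees only the matrix net. Its entire run is therefore an
invariant of the proof, and can be stored as a certificate.

\begin{definition}
The \defn{certified net} of a proof is its matrix net $\nu$ together with the
transcript (list of configurations) of the algorithm of Theorem~\ref{thm-seq}
on $\nu$.
\end{definition}

\begin{theorem}\label{thm-cert}
Translation to certified nets is canonical, and takes time $N^{O(\log N)}$ on
proofs of size $N$. In p-time one can decide whether a string is a certified
net and, if so, find a proof which translates to it.
\end{theorem}
\begin{proof}
The first sentence follows from Theorems~\ref{thm-matrix} and~\ref{thm-seq}, as
$g,s\le N$. Given a pair $(\nu,T)$, check that $T$ is a complete run of the
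algorithm on input $\nu$, that its output is a proof $\Pi$, and that the matrix
net of $\Pi$ is $\nu$. The checks are p-time. They succeed on every certified
net, and when they succeed $(\nu,T)$ is the certified net of $\Pi$.
\end{proof}

For a graphical representative one can instead take the conflict net of the
proof found. This selects one conflict net for each equivalence class, within
the same time bound.

\section{Refutation trees as proofs}

A \defn{refutation tree} for a CNF $F$ is a binary decision tree on its
variables, repeating no variable along a branch, such that the answers on each
branch make every literal of some clause false. One exists iff $F$ is
unsatisfiable. Refutation trees and tree-like resolution refutations are
interconvertible in p-time.

\begin{proposition}\label{prop-embed}
From a CNF $F$ one can compute in p-time a sequent\/ $\Gamma_F$ such that:
\begin{itemize}
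\item[(a)] All proofs of\/ $\Gamma_F$ are equivalent.
\item[(b)] From $F$ and a refutation tree one can compute a proof of\/
$\Gamma_F$ in p-time.
\item[(c)] From $F$ and a proof of\/ $\Gamma_F$ one can compute a refutation
tree in p-time.
\end{itemize}
\end{proposition}

\paragraph*{Informal definition.}
Each variable of $F$ becomes a $\with$. Each clause becomes a lock: a $\oplus$
which hides further $\with$'s. The correct choice at a lock depends on the
$\with$'s hidden in the other locks, unless its clause is known to be false. So
a proof is deadlocked until it has falsified a clause. Once any lock is open
the rest open cheaply, and the slices do not record which was first.

\paragraph*{Formalisation.}
Let $F$ have variables $x_1,\ldots,x_n$ and clauses $C_1,\ldots,C_m$. We may
assume $m\ge2$, by adding tautological clauses. A \defn{state} is a pair
$(x,a)\in\bits^n\times\{1,\ldots,m\}^m$. Define
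\[
v_j(x,a)=\begin{cases}1&\text{if $x$ satisfies $C_j$, and $a_i=j$ for all
$i\ne j$,}\\0&\text{otherwise.}\end{cases}
\]
We use decision trees which ask for coordinates of a state, always skipping
questions already answered. The tree $D_j$ asks the $a_i$ with $i\neq j$ until
one differs from $j$. If none does, it asks the variables of $C_j$ until the
clause is satisfied or exhausted. It determines $v_j$, never asks $a_j$, and
has at most $m^2+n+1$ leaves.

The tree $D$ runs $D_1$, asks $a_1$, and runs $D_{a_1}$. It has polynomial
size, and determines every $v_j$, since $v_j=0$ for $j\notin\{1,a_1\}$. Its
leaves partition the states into product sets
$\beta=\prod_i\beta_i\times\prod_j\beta'_j$, called \defn{cells}. On a cell
each $v_j$ has a constant value $v_j(\beta)$.

Take distinct atoms $P_{i,b}$ and $Q_{j,c,h}$, and fix a bracketing of iterated
connectives. Put
\begin{align*}
X_i&=P_{i,0}\with P_{i,1},\\
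Y_j&=(Q_{j,0,1}\with\cdots\with Q_{j,0,m})\oplus
     (Q_{j,1,1}\with\cdots\with Q_{j,1,m}),\\
Z_\beta&=\bigotimes_{i=1}^n\Bigl(\bigoplus_{b\in\beta_i}\dual P_{i,b}\Bigr)
 \;\otimes\;\bigotimes_{j=1}^m\Bigl(\bigoplus_{h\in\beta'_j}
 \dual Q_{j,v_j(\beta),h}\Bigr),\\
\Gamma_F&=X_1,\ldots,X_n,\;Y_1,\ldots,Y_m,\;\bigoplus_\beta Z_\beta .
\end{align*}

\begin{proof}[Proof of Proposition~\ref{prop-embed}]
(a) For a state $(x,a)$ in the cell $\beta$, let $\lambda_{x,a}$ link each
$P_{i,x_i}$ and each $Q_{j,v_j(\beta),a_j}$ to its dual in $Z_\beta$.

An additive resolution retains one leaf $P_{i,x_i}$ of each $X_i$, one leaf
$Q_{j,c_j,a_j}$ of each $Y_j$, and one leaf from each factor of one $Z_\beta$.
These can be partitioned into links only if $(x,a)\in\beta$ and
$c_j=v_j(\beta)$ for all $j$. By (S1), every slice is therefore some
$\lambda_{x,a}$.

Conversely, let $\sigma_{x,a}$ be a valuation selecting $P_{i,x_i}$ in each
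$X_i$, and position $a_j$ in both arguments of each $Y_j$. Its slice can only
be $\lambda_{x,a}$. So the slice net of every proof is the set of all
$\lambda_{x,a}$.

\smallskip
(b) Build the proof upwards. To \emph{ask $x_i$} is to apply the $\with$-rule
to $X_i$. If $v_j$ has a constant value $c$ on the states consistent with the
answers so far, we may \emph{open $Y_j$}, by the $\oplus$-rule choosing
argument $c$. After that we may \emph{ask $a_j$}, by decomposing this argument
with $\with$-rules into $m$ branches.

First follow the refutation tree. At a leaf falsifying $C_j$ we have $v_j=0$,
so open $Y_j$ and ask $a_j$. On the branch with answer $h$ we have $v_i=0$ for
all $i\notin\{j,h\}$, so open these $Y_i$. If $h\ne j$, run $D_h$, which does
not need $a_h$, and then open $Y_h$. Now all locks are open. Run $D$, arriving
in a cell $\beta$, and select $Z_\beta$ by $\oplus$-rules.

Split $Z_\beta$ by $\otimes$-rules into $n+m$ sequents, each pairing a factor
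with what remains of the corresponding $X_i$ or $Y_j$. All states consistent
with the answers lie in $\beta$, so each remaining leaf of $X_i$ or $Y_j$ has
its dual in that factor. Finish with $\with$-rules, then $\oplus$-rules and
axioms. We have used polynomially many rules above each leaf of the refutation
tree.

\smallskip
(c) Walk up from the conclusion through $\with$-rules on the $X_i$ and
$\oplus$-rules on the outer sum $\bigoplus_\beta$, stopping on each branch at
the first other rule. The $\with$-rules passed form a decision tree on $x$.

Consider a stopping point, with partial assignment $\rho$. The rule there
either chooses an argument $c$ of some $Y_j$, or introduces the root of some
$Z_\beta$; in the latter case put $j=1$. If $x$ extends $\rho$ and $a$ is
arbitrary, all axioms reached under $\sigma_{x,a}$ lie above this rule, and
they form $\lambda_{x,a}$. Hence $v_j(x,a)=c$ in the first case, and
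$(x,a)\in\beta$ in the second. Either way, $v_j$ is constant on these states.

Since $m\ge2$, some $a$ makes $v_j=0$, so the constant is $0$. Taking
$a=(j,\ldots,j)$ shows that no extension of $\rho$ satisfies $C_j$. Thus $\rho$
makes every literal of $C_j$ false.
\end{proof}

By (a), under an invariant translation we may speak of \emph{the} net of
$\Gamma_F$ whenever $F$ is unsatisfiable. Below, $F\wedge F'$ always denotes
conjunction after making the variables disjoint.

\section{The price of p-time correctness}

Suppose translation is invariant and p-time. The net of $\Gamma_{F\wedge F'}$
can be computed from a long refutation of $F'$, yet it must be short if $F$ has
a short refutation. On the other hand, if $F$ is satisfiable then the net
certifies that $F'$ is unsatisfiable, and for hard $F'$ it must be long. So the
length of the net reveals information about $F$. We choose $F$ so that this
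information breaks (H3).

\subsection{Encoding learning with errors}

An instance $(A,y)$ is \defn{near} if $y=Az+e$ for some $z$ and some integer
vector $e$ with all $|e_i|\le n^{2/3}$. It is \defn{far} if some row vector
$w\in\bits^M$ has $wA=0$ and $wy=\lfloor q/2\rfloor$.

A uniform instance is far with probability $1-o(1)$. Indeed, any two distinct
non-zero vectors in $\bits^M$ are linearly independent over $\Z_q$. So the
vectors $(wA,wy)$, for $w\neq0$, are uniform and pairwise independent. By
Chebyshev's inequality, they all miss a given value with probability at most
$q^{n+1}/(2^M-1)=o(1)$.

\begin{proposition}\label{prop-lwe}
Let $n=k^3$ with $k$ large. From an instance $I$ one can compute in time
$2^{O(k^2\log k)}$ a CNF $F_I$ which is satisfiable if $I$ is near, and has a
refutation tree with $2^{O(k^2\log k)}$ leaves if $I$ is far.
\end{proposition}
\begin{proof}
Cut $A$ into a $k\times k$ array of blocks $A_{ij}$, each with $M/k$ rows and
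$k^2$ columns. Cut vectors into $k$ blocks accordingly; in this proof
subscripts denote blocks. Introduce an unknown $T_j[u]\in\Z_q$ for each
$j\le k$ and each row vector $u\in\Z_q^{k^2}$. Impose these constraints:
\begin{itemize}
\item[(i)] $T_j[u]+T_j[u']=T_j[u+u']$, for all $j,u,u'$.
\item[(ii)] For each $i\le k$ and $w_i\in\bits^{M/k}$, the residue
$w_iy_i-\sum_jT_j[w_iA_{ij}]$ has a representative of absolute value at most
$kM$.
\end{itemize}
Encode each unknown by $\lceil\log q\rceil$ bits, read modulo $q$. Encode each
constraint by one clause per violating assignment to its bits. There are
$kq^{2k^2}+k2^{M/k}$ constraints, each on at most $k$ unknowns. This gives the
time bound.

If $I$ is near, put $T_j[u]=uz_j$. Then (i) holds, and the residue in (ii) is
$w_ie_i$, of absolute value at most $(M/k)k^2=kM$.

If $I$ is far, with witness $w$, put $u_{ij}=w_iA_{ij}$. Query all bits of the
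at most $2k^2$ unknowns $T_j[u_{ij}]$ and $T_j[u_{1j}+\cdots+u_{ij}]$. Suppose
the answers violate no constraint among these unknowns. Since
$\sum_iu_{ij}=0$, telescoping (i) gives $\sum_iT_j[u_{ij}]=0$ for every $j$.
Summing (ii) over $i$ then shows that $wy=\lfloor q/2\rfloor$ has a
representative of absolute value at most $k^2M=O(k^5\log k)$. This is
impossible, as $q\ge k^6$.
\end{proof}

\subsection{Impossibility}

The \defn{gate clauses} of a circuit have a variable for each input and gate,
and state that each gate is evaluated correctly. They have at most three
literals each.

\begin{theorem}\label{thm-nocheck}
Assume \textup{(H2)} and \textup{(H3)}. No invariant p-time translation has
p-time correctness.
\end{theorem}
\begin{proof}
Suppose $\tau$ is such a translation. Given a large $t$, put
$k=\lceil t^{2/5}\rceil$ and $n=k^3$. Then
\[
k^2\log k=O(t^{5/6})\qquad\text{and}\qquad t\le n^{5/6}.
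\]
For a small circuit $\varphi$ with $t$ inputs, let $E_\varphi$ consist of its
gate clauses and a clause asserting output $1$. If $\varphi$ is unsatisfiable,
a refutation tree for $E_\varphi$ can be built in time $2^{O(t)}$: query the
inputs, then the gates in topological order, stopping at any wrong value.

For an instance $I$ of dimension $n$, write $\Gamma(I,\varphi)$ for
$\Gamma_{F_I\wedge E_\varphi}$. It is computable in time $2^{O(k^2\log k)}$. By
Propositions~\ref{prop-embed} and~\ref{prop-lwe}, and since $\tau$ is p-time,
there is an integer constant $c$ such that
\begin{equation}\label{eq-short}
I\text{ is far}\quad\Longrightarrow\quad
\text{the net of $\Gamma(I,\varphi)$ has size at most }
L=2^{ck^2\lceil\log k\rceil}.
\end{equation}

Call an unsatisfiable $\varphi$ \defn{easy} if the net of $\Gamma(I,\varphi)$
has size at most $L$ for some \emph{near} $I$. Consider this nondeterministic
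algorithm on input $\varphi$. Guess $A$, $z$, and $e$ with all
$|e_i|\le n^{2/3}$, and put $I=(A,Az+e)$. Guess a string $\nu$ of length at
most $L$, and run the checker on $(\Gamma(I,\varphi),\nu)$.

The algorithm takes time $2^{O(t^{5/6})}$ and accepts every easy $\varphi$. If
it accepts, then $\Gamma(I,\varphi)$ is provable, so $F_I\wedge E_\varphi$ is
unsatisfiable. As $F_I$ is satisfiable, $\varphi$ is unsatisfiable. Hence, by
(H2), for infinitely many $t$ there is an unsatisfiable small $\varphi$ which
is not easy.

Fix such a $\varphi$ as advice. Given any instance $I$, build the refutation
tree for $E_\varphi$, which also refutes $F_I\wedge E_\varphi$. Convert it to a
proof of $\Gamma(I,\varphi)$, apply $\tau$, and accept iff the net has size
greater than $L$. This takes time $2^{O(t)}\le2^{O(n^{5/6})}$. Every near
instance is accepted, by the choice of $\varphi$. Every far instance is
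rejected, by \eqref{eq-short}. For infinitely many $n$ we thus have circuits of
size $2^{O(n^{5/6})}$ with advantage $1-o(1)$, contradicting (H3).
\end{proof}

\section{The price of p-time sequentialization}

A \defn{selector} is an invariant translation which sends each proof to a proof
of the same sequent. An invariant translation followed by sequentialization is
a selector. In particular, Theorem~\ref{thm-cert} gives a selector running in
time $N^{O(\log N)}$.

\subsection{Matches}

\begin{proposition}\label{prop-split}
From a refutation tree for $F_0\wedge F_1$ one can compute in p-time an index
$i$ and a refutation tree for $F_i$ with no more leaves.
\end{proposition}
\begin{proof}
Working from the leaves, assign to each node an index $i$ and a tree on the
variables of $F_i$ which refutes $F_i$ under the answers leading to that node.
A leaf takes the index of its first falsified clause, and the trivial tree.
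Suppose a node queries a variable of $F_i$. If a child has index $1-i$, copy
its index and tree, for which the query is irrelevant. Otherwise take index
$i$, and join the children's trees by the query.
\end{proof}

Fix a selector, and let $F_0\wedge F_1$ be unsatisfiable. The \defn{match}
between $F_0$ and $F_1$ is played as follows. Take a proof of
$\Gamma_{F_0\wedge F_1}$, apply the selector, then
Proposition~\ref{prop-embed}(c), then Proposition~\ref{prop-split}. The result
is a refutation tree for one of the two formulas, the \defn{winner}. By
Proposition~\ref{prop-embed}(a), neither the winner nor its tree depends on the
initial proof. By (b), a refutation tree for \emph{either} formula suffices to
play the match.

This already excludes p-time selectors under a familiar uniform hypothesis.

\begin{proposition}
If there is a p-time selector, then $\mathsf{FPT}=\mathsf{W[P]}$.
\end{proposition}
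\begin{proof}
There are unsatisfiable CNFs $U_t$ with $O(t)$ variables, constructible in time
polynomial in $t$, whose refutation trees have at least $2^t$ leaves
\cite{Urq87}. Given an unsatisfiable $F$, play it against $U_1,U_2,\ldots$
until it wins, starting each match from the complete tree on the variables of
$U_t$.

If $F$ has a refutation tree with $s$ leaves, each match could have started
from that tree instead. So the winner's tree has at most $(s+|F|+t)^{O(1)}$
leaves, and $F$ wins for some $t=O(\log(s+|F|))$. Thus tree-like resolution
refutations can be found in time polynomial in the size of the formula and of
its shortest tree-like refutation. By \cite{AR08,EGG08} (see also
\cite{dR21}), this implies $\mathsf{FPT}=\mathsf{W[P]}$.
\end{proof}

\subsection{A gap for refutation trees}

The next proposition is a non-uniform version, for circuits, of de Rezende's
construction \cite{dR21}. We include a proof in the form we need. It uses the
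size--width theorem \cite{BW01}: if a CNF with clauses of width at most $w_0$
has a refutation tree with $s$ leaves, then it has a resolution refutation all
of whose clauses have width at most $w_0+O(\log s)$.

\begin{proposition}\label{prop-gap}
Let $n=k^2$ with $k$ large. With time $2^{O(k)}$, and advice of length
$2^{O(k)}$ depending only on $k$, one can map each small circuit $\varphi$ with
$n$ inputs to a CNF $R_\varphi$ such that:
\begin{itemize}
\item[(a)] From a satisfying assignment of $\varphi$, a refutation tree for
$R_\varphi$ is computable in time $2^{O(k)}$.
\item[(b)] If $\varphi$ is unsatisfiable, $R_\varphi$ has no refutation tree
with at most $2^n$ leaves.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{The advice.} Take disjoint layers of nodes $V_0=\{o\}$ and
$V_1,\ldots,V_k$, the latter each of size $2^{4k}$. A \defn{request} is a pair
$e=(u,a)$ with $u\in V_i$, $i<k$ and $a\in\bits^k$. Its \defn{parent} is $u$.
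Give each request a list of eight \defn{children} in $V_{i+1}$, such that any
$j\le2^k$ requests have at least $6j$ distinct children.

Independent uniform choices achieve this. A failing set of $j$ requests has at
least $2j$ repeats among its $8j$ choices, and each choice is a repeat with
conditional probability at most $8\cdot2^{-3k}$. There are at most $k2^{5k}$
requests, so the probability of failure is at most
\[
\sum_{j\ge1}(k2^{5k})^j\,2^{8j}\,(8\cdot2^{-3k})^{2j}
\;=\;\sum_{j\ge1}(2^{14}k2^{-k})^j\;<\;1 .
\]
In a set $E$ of $j\le2^k$ requests, at least $4j$ nodes therefore occur exactly
once as a child. At least $3j$ of these are not parents of requests in $E$;
call them \defn{private}. So at least $3j/8$ requests of $E$ have a private
child.

\emph{The formula.} A node $u\in V_i$ has a bit $\mathit{on}_u$ and a label
$z_u$ of $ik$ bits. A request $e$ has a three-bit pointer $p_e$ into its list
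of children. The clauses are:
\begin{itemize}
\item the unit clause $\mathit{on}_o$;
\item for each $u\in V_k$, the gate clauses of a fresh copy of $\varphi$ on
input $z_u$, and a clause asserting output $0$;
\item for each $e=(u,a)$, a group $K_e$ stating bit by bit that if
$\mathit{on}_u$ holds and $p_e$ points to $v$, then $\mathit{on}_v$ holds and
$z_v=z_ua$.
\end{itemize}
There are $2^{O(k)}$ clauses, of width at most $6$.

(a) Let $a_1\ldots a_k$ satisfy $\varphi$, with $a_i\in\bits^k$. Query
$\mathit{on}_o$. At a node $u$ known to be on with label $a_1\ldots a_i$, query
the pointer of $(u,a_{i+1})$, then the bit and label of the child it selects.
At the last layer, query the gates in topological order. Except at pointer
bits, one answer to each query immediately falsifies a clause. The surviving
branches end with output $1$, which also falsifies a clause. The tree has
$O(8^k(n+2^k))$ leaves.

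(b) Call an assignment \defn{legal} if it satisfies the first two kinds of
clause. Since $\varphi$ is unsatisfiable, legal assignments exist, and any node
can legally be switched on with any label, by re-evaluating its gates if it has
any. So if $e\in E$ has a private child $v$, we can \emph{repair} $K_e$ by
changing only $p_e$ and the variables of $v$. This preserves legality and does
not affect the other groups indexed by $E$. By induction on $|E|$, any set of
at most $2^k$ groups is legally satisfiable.

For a clause $C$ in a resolution refutation of $R_\varphi$, let $\mu(C)$ be the
least number of groups which imply $C$ over legal assignments. Initial clauses
have $\mu\le1$, the measure is subadditive under resolution, and the empty
clause has $\mu>2^k$. So some $C$ has $2^{k-1}<\mu(C)\le2^k$. Let $E$ be a set
of requests attaining $\mu(C)$.

Suppose $e\in E$ has a private child $v$. By minimality, some legal assignment
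satisfies the groups of $E\setminus\{e\}$ and falsifies $C$. Repairing $K_e$
makes $C$ true, so $C$ mentions a variable of $p_e$ or of $v$. These sets of
variables are disjoint for different $e$. Hence $C$ has width at least
$3\cdot2^k/16$. By the size--width theorem, every refutation tree has
$2^{\Omega(2^k)}>2^n$ leaves.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thm-noseq}
Assume \textup{(H1)}. No selector runs in time $N^{o(\log N)}$. In particular,
no invariant translation with p-time sequentialization runs in time
$N^{o(\log N)}$.
\end{theorem}
\begin{proof}
Suppose there is such a selector. We decide satisfiability of small circuits
with $n$ inputs. By adding unused inputs, assume $n=k^2$.

For distinct circuits $\varphi,\psi$, at least one satisfiable, play the match
between $R_\varphi$ and $R_\psi$, listed in the lexicographic order of the
circuits. Say that $\varphi$ \defn{beats} $\psi$ if $R_\varphi$ wins. Given a
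satisfying assignment of either circuit, Propositions~\ref{prop-gap}(a)
and~\ref{prop-embed}(b) provide an initial proof of size $2^{O(k)}$. The match
then takes time $2^{o(k^2)}=2^{o(n)}$. For large $n$ the winner's tree
therefore has at most $2^n$ leaves. By Proposition~\ref{prop-gap}(b), the
winning circuit is satisfiable.

In any non-empty set of satisfiable circuits, by averaging, some member $\psi$
is beaten by at least half of the others. Start with all satisfiable small
circuits. Record such a $\psi$, remove it and all circuits which beat it, and
repeat. Each round at least halves the set, and a small circuit has a
description of length $2^{O(k)}$. So we record $2^{O(k)}$ circuits.

A small circuit is now satisfiable iff it is recorded or beats a recorded
circuit. Take as advice the recorded circuits, a satisfying assignment for
each, and the advice of Proposition~\ref{prop-gap}. With these, an input
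circuit can be played against every recorded circuit in total time $2^{o(n)}$.
This contradicts (H1).
\end{proof}

\section{Remaining questions}

Correctness of a certified net is checked by replaying a computation. A
geometric criterion with the same bounds would be preferable. If p-time
correctness is required but p-time sequentialization is not,
Theorem~\ref{thm-nocheck} excludes p-time translation, but we have not shown
that $N^{O(\log N)}$ is optimal in that setting. Finally, all results here
concern cut-free proofs, and we leave cut elimination on matrix nets open.

\end{document}
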